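# The Quantum Capacity Threshold of an Oscillator with Loss and Dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oscillator that only loses photons can hold quantum information as long as the surviving fraction $\lambda$ exceeds $1/2$. We ask where that threshold moves once phase diffusion of variance $\gamma$ is added. For $\gamma\ge\log 10$ it lies exactly at $1/(1+e^{-\gamma})$, which proves the conjecture of Mele, Salek, Giovannetti and Lami on antidegradability at strong dephasing. For small $\gamma$ it lies at $1/2+\gamma^{2+o(1)}$, whereas antidegradability already ends at $1/2+O(\gamma^\infty)$. In between, the quantum and private capacities vanish although the channel is neither antidegradable nor PPT.

## 1 Introduction

How much noise can an oscillator bear before it becomes useless as a quantum memory? If it only loses photons, each surviving with probability $\lambda$, the answer is $\lambda=1/2$. Up to that value the environment can manufacture a copy of the output, and the channel is called *antidegradable*. Beyond it the quantum capacity $Q$ is positive. If instead the oscillator is only rotated by a Gaussian angle of variance $\gamma$, then $Q>0$ for every $\gamma$.

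Cavities and optical fibres are exposed to both kinds of noise. There are then two thresholds to be located: the value $\lambda_A(\gamma)$ up to which the channel is antidegradable, and the value $\lambda_Q(\gamma)$ up to which its capacity vanishes. It is known [10, 13] that
$$
\max\Bigl(\frac12,\frac1{1+9e^{-\gamma}}\Bigr)\le\lambda_A\le\lambda_Q\le\frac1{1+e^{-\gamma}} . \tag{1.1}
$$
A refined lower bound is also given in [10], but to our knowledge neither threshold has been determined for any $\gamma>0$. For small $\gamma$ these bounds leave open the whole interval from $1/2$ to about $1/2+\gamma/4$. We show that the upper bound is exact for large $\gamma$, that $\lambda_Q-1/2=\gamma^{2+o(1)}$ for small $\gamma$, and that the two thresholds then differ.

The reasons can be described informally. Of $n$ incoming photons, $m$ reach the receiver and $k=n-m$ the environment. Dephasing gives the environment in addition a *meter* for $m$, namely a mode displaced by $\sqrt\gamma\,m$. The receiver's lead in photons is measured by $\eta=2-1/\lambda$. The question is whether the meter can make up for it.

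i) Suppose the meter can be read so that the result $j$ is binomially distributed with parameters $(m,\eta)$. Then $m-j$ and $k$ are exchangeable, and the environment obtains a copy of the output by adding $j$ photons to its own. Such a reading exists for large $\gamma$.

ii) For small $\gamma$ the probabilities of any reading are close to polynomials in $m$ that are non-negative on the whole real line. A click probability $\gamma m^2$ can be had, but not $\eta m$. This rules out copying to all orders in $\gamma$.

iii) Let about $K$ photons be sent. The event that nearly all of them go to the receiver is more likely than its mirror image by a factor $1+\eta K$. If $\gamma K\ll1$, the signals can be designed so that the meter makes up only for a fraction of order $\gamma$. The receiver then has an advantage for
$$
\gamma/\eta\ll K\ll1/\gamma ,
$$
and such $K$ exist if $\eta\gg\gamma^2$.

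Much of the work goes into the converse of (iii). For $\eta\ll\gamma^2$ the environment can estimate every observable of the receiver without bias and with no larger variance, even when it cannot copy the state.

We end with some references. The capacities for loss alone and for dephasing alone were found in [15] and [8]. The combined channel was studied by Leviant et al. [9], who conjectured $\lambda_A=1/2$. Mele et al. [10] refuted this and conjectured that $\lambda_A=1/(1+e^{-\gamma})$ for sufficiently large $\gamma$. For single-mode Gaussian channels zero capacity is equivalent to antidegradability, see [1] and the references there. A channel of zero capacity that is neither antidegradable nor of positive partial transpose (PPT) was found only recently, on a qutrit, by Zhu and Wang [16]; see also [6].

## 2 Definition of the model and results

The channel is antidegradable for $\lambda\le1/2$ [9]. We therefore assume $1/2<\lambda<1$ and $\gamma>0$, and set
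$$
s=\frac{1-\lambda}{\lambda},\qquad \eta=1-s,\qquad q=e^{-\gamma}.
$$
Then $\eta/4\le\lambda-1/2\le\eta/2$, and $\lambda\le 1/(1+e^{-\gamma})$ is the same as $s\ge q$. Logarithms are natural, and $x^{\underline j}=x(x-1)\cdots(x-j+1)$.

By a *kernel* we mean a positive semidefinite matrix indexed by photon numbers. The entrywise product is $\circ$, and the unit matrix is $I$. For a kernel $G$ let
$$
\mathcal L[G](\rho)=\sum_kL_k(G\circ\rho)L_k^*,\qquad L_k|n\rangle=\Bigl(\binom nk\lambda^ns^k\Bigr)^{1/2}|n-k\rangle .
$$
If $G(n,n')$ depends only on $n-n'$, it may equally be applied to the output. The *loss-dephasing channel* is
$$
\mathcal N=\mathcal L[G_\gamma],\qquad G_\gamma(n,n')=e^{-\gamma(n-n')^2/2}.
$$
Let $c_x$, ($x\in\mathbb R$), be the coherent state of amplitude $\sqrt\gamma\,x$, so that $\langle c_x,c_y\rangle=G_\gamma(x,y)$. A dilation of $\mathcal N$, cf. [2, 9], is
$$
|n\rangle\mapsto\sum_k\Bigl(\binom nk\lambda^ns^k\Bigr)^{1/2}|n-k\rangle_B\otimes\bigl(|k\rangle\otimes c_{n-k}\bigr)_E . \tag{2.1}
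$$
We have $\|\partial_x^jc_x\|^2=(2j-1)!!\,\gamma^j\le(2\gamma)^jj!$. Hence the vector-valued polynomial $\tilde c_x$ of degree $<j$ that interpolates $c_x$ at $x_1,\dots,x_j$ obeys
$$
\|c_x-\tilde c_x\|^2\le\frac{(2\gamma)^j}{j!}\prod_{i=1}^j(x-x_i)^2 . \tag{2.2}
$$

Let $Q\le P$ be the unassisted quantum and private capacities. Both vanish for antidegradable channels. We use the coding theorems [3] in the following form, for inputs involving finitely many Fock states, with $S$ the von Neumann entropy:

- If some input on some number of modes has positive coherent information $S(B)-S(E)$, then $Q>0$.
- If some ensemble has larger Holevo information on $B$ than on $E$, there are ensembles on $r$ modes, with label $U$, such that $S(U|B)=o(r)$ and $S(U|E)\ge cr$ for some $c>0$.

Further loss is a post-processing. Antidegradability and the vanishing of $Q$ thus persist when $\lambda$ is lowered. We define $\lambda_A$ and $\lambda_Q$ as the suprema of the $\lambda$ having these properties.

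**Proposition 1** (Strong dephasing). *Let $\gamma\ge\log10$. Then $\mathcal N$ is antidegradable if $\lambda\le1/(1+e^{-\gamma})$, and $Q>0$ otherwise. In particular*
$$
\lambda_A=\lambda_Q=\frac1{1+e^{-\gamma}} .
$$

Some restriction on $\gamma$ is needed.

**Proposition 2.** *If $\gamma<\log(1+\sqrt2)$, then $\lambda_Q<1/(1+e^{-\gamma})$.*

**Remark 3.** The numerics in [10, Conjecture 40] suggest that Prop. 1 holds from $\gamma\approx0.89$ on. We do not reach that value. The range from $\log(1+\sqrt2)\approx0.88$ to $\log 10\approx2.30$ is left open.

The next two results concern small $\gamma$. Given two equally likely input states on any number of modes, let $p_B$ and $p_E$ be the least error probabilities with which the receiver and the environment can tell them apart.

**Proposition 4** (Weak dephasing).

*(a) There is $c>0$ such that, for small $\gamma$ and $\lambda\le1/2+c\gamma^2$,*
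$$
p_E\le4p_B \tag{2.3}
$$
*for any number of modes and any two input states. In particular $P=Q=0$.*

*(b) Let $\varepsilon>0$. If $\gamma$ is small enough and $\lambda\ge1/2+\gamma^{2-\varepsilon}$, then $Q>0$.*

**Proposition 5.** *We have $\lambda_A>1/2$ for all $\gamma>0$. However, $\lambda_A-1/2=O(\gamma^D)$ as $\gamma\to0$, for every $D$.*

The conjecture of [9] thus fails at every $\gamma>0$, yet holds to all orders in $\gamma$.

**Remark 6.**

1. The channel is never PPT. Its Choi matrix has a vanishing diagonal element at $|0,1\rangle$ and a non-vanishing element between $|0,0\rangle$ and $|1,1\rangle$.
2. For wrapped Cauchy phase noise, $G(n,n')=r^{|n-n'|}$ with $0<r<1$, the proofs give $\lambda_A=\lambda_Q=1/(1+r^2)$ at every noise strength.

**Summary.** For strong dephasing the capacity vanishes exactly when the channel is antidegradable. For weak dephasing the quantum and private capacities set in at $1/2+\gamma^{2+o(1)}$. In the region $\gamma^3<\lambda-1/2<c\gamma^2$ they vanish although the channel is neither antidegradable nor PPT.

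## 3 Proofs of antidegradability

We call a completely positive map *extendible* if it equals both marginals of a completely positive map with output $B\otimes B$. The property is preserved by sums and by composition with completely positive maps on the input. An extendible channel is antidegradable, by uniqueness of the Stinespring dilation. Let
$$
\beta_j(m)=\binom mj\eta^js^{m-j}.
$$
The following lemma refines the extension constructed in [10]. The new freedom is that the dephasing may depend on $j$.

**Lemma 7.** *Let $H_j$, ($j\ge0$), be kernels with $H_j(m,m)\le\beta_j(m)$, and set $w_j(x)=H_j(x+j,x+j)/\beta_j(x+j)$. Then*
$$
\rho\mapsto\sum_{j,k}w_j(k)\,H_j\circ(L_k\rho L_k^*) \tag{3.1}
$$
*is extendible. In particular, a translation invariant $G$ has extendible $\mathcal L[G]$ if*
$$
G=\sum_jH_j,\qquad H_j(m,m)=\beta_j(m). \tag{3.2}
$$

*Proof.* Choose vectors $v_{j,x}$, orthogonal for different $j$, with
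$$
H_j(x+j,x'+j)=\bigl(\beta_j(x+j)\beta_j(x'+j)\bigr)^{1/2}\langle v_{j,x'},v_{j,x}\rangle .
$$
Then $\|v_{j,x}\|^2=w_j(x)$. For $n=x+k+j$ the probability
$$
p(x,k,j)=\binom nk\lambda^ns^k\beta_j(x+j)=\frac{n!}{x!\,k!\,j!}\lambda^ns^{x+k}\eta^j \tag{3.3}
$$
is symmetric in $x,k$. Consider the contraction
$$
|n\rangle\mapsto\sum_{x+k+j=n}p(x,k,j)^{1/2}\,|x+j,k+j\rangle\otimes v_{j,x}\otimes v_{j,k}.
$$
Tracing out everything but the first output retains only terms with equal $j$ and equal $k$, and gives (3.1). By symmetry the same holds for the second output. ∎

As an example, let $\phi=\sqrt s|0\rangle+\sqrt\eta|1\rangle$. The vectors $\phi^{\otimes m}\otimes|0\rangle\otimes|0\rangle\otimes\cdots$ have the Gram matrix $s^{|m-m'|/2}$. Decomposing them by the number $j$ of ones gives (3.2). Hence
$$
\mathcal L[G]\ \text{ is extendible if }\ G(n,n')\,s^{-|n-n'|/2}\ \text{ is a kernel.} \tag{3.4}
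$$
This proves the antidegradability in Remark 6. It also proves $\lambda_A>1/2$: the Fourier symbol of $G_\gamma$ is strictly positive, and so is that of $G_\gamma s^{-|n-n'|/2}$ for $s$ near 1.

*Proof of Prop. 1, antidegradability.* We may assume $s=q\le1/10$, and we shall establish (3.2). We begin with $H_0(m,m')=q^{(m^2+m'^2)/2}$, whose diagonal is at most $\beta_0(m)=q^m$. The difference
$$
(G_\gamma-H_0)(m,m')=q^{(m-m')^2/2}\bigl(1-q^{mm'}\bigr)
$$
vanishes for $mm'=0$ and always lies between $0$ and $q^{(m-m')^2/2}$.

For $j\ge1$ let $\Gamma_j$ be the symmetric matrix with unit diagonal and
$$
\Gamma_j(m,m+1)=0.87\cdot 1_{\{m-j\text{ even}\}},\qquad
\Gamma_j(m,m+l)=\frac{q^{l(l-1)/2}}{(1-q)\sqrt{l+1}},\quad(l\ge2).
$$
Each row has at most one entry $0.87$, and its entries with $l\ge2$ add up to less than $0.13$. So $\Gamma_j$ is diagonally dominant. We claim that
$$
\sum_{j\ge1}\Gamma_j(m,m+l)\bigl(\beta_j(m)\beta_j(m+l)\bigr)^{1/2}\ge q^{l^2/2},\qquad(m,l\ge1). \tag{3.5}
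$$

Granting this, we multiply the entries $\Gamma_j(m,m')$, ($m\ne m'$), by factors in $[0,1]$ independent of $j$, so that
$$
H_j(m,m')=\Gamma_j(m,m')\bigl(\beta_j(m)\beta_j(m')\bigr)^{1/2}
$$
add up over $j\ge1$ to $G_\gamma-H_0$ off the diagonal. Diagonal dominance is preserved, so the $H_j$ are kernels. Raising the diagonal of $H_0$ to $\beta_0$ then gives (3.2).

To prove (3.5), let first $l\ge2$. The overlap $\sum_{j\ge0}(\beta_j(m)\beta_j(m+l))^{1/2}$ does not decrease with $m$, because raising $m$ convolves both laws with the same Bernoulli law. Its term $j=0$ decreases. The sum over $j\ge1$ is thus at least its value at $m=1$, which is $(1-q)\sqrt{l+1}\,q^{l/2}$. This gives (3.5).

For $l=1$ the left side of (3.5) is $0.87\sqrt q\,t_m$, where
$$
t_m=\sqrt{m+1}\;\mathbb E\bigl[(x+1)^{-1/2};\ x\text{ even},\ x<m\bigr]
$$
and $x=m-j$ is binomial with parameters $(m,q)$. It suffices to show $t_m\ge1.15$. The term $x=0$ gives $t_m\ge0.9^m\sqrt{m+1}$. That bound is log-concave in $m$ and exceeds $1.15$ at $m=1$ and $m=10$, hence in between.

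Let then $m\ge10$. The function $(x+1)^{-1/2}$ is a mixture of the functions $u^x$, ($0\le u\le1$), and $\mathbb E(-u)^x=(1-q-qu)^m\ge0$. So even $x$ account for at least half of $\mathbb E(x+1)^{-1/2}$. By Jensen's inequality,
$$
t_m\ge\frac12\Bigl(\frac{m+1}{1+mq}\Bigr)^{1/2}-q^m\ge\frac{\sqrt{5.5}}2-10^{-10}>1.17 .\qquad∎
$$

## 4 Proofs of upper bounds

We set $S(X)=-\operatorname{tr}X\log X$ also for unnormalized matrices and for numbers. Let $\Sigma$ and $\Delta$ be finite self-adjoint matrices with $\Sigma+t\Delta\ge0$ for small $t\ge0$, and let $\Pi$ project onto $\ker\Sigma$. First order perturbation theory of the eigenvalues gives
$$
S(\Sigma+t\Delta)=S(\Sigma)-t\operatorname{tr}\bigl(\Delta(1-\Pi)(1+\log\Sigma)\bigr)+S(t\,\Pi\Delta\Pi)+o(t). \tag{4.1}
$$

*Proof of Prop. 1, positivity.* This is the known argument of [12, 13], and it holds for all $\gamma$. For the input $(1-t)|0\rangle\langle0|+t|1\rangle\langle1|$, Eqs. (2.1, 4.1) give
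$$
S(B)-S(E)=\lambda(q-s)\,t\log t^{-1}+O(t),
$$
which is positive for $s<q$ and small $t$. The same computation applies to Remark 6, with $q=r^2$. ∎

To go beyond this we use (4.1) to mask the low photon numbers. For $X_\pm\ge0$ let $\bar X=(X_++X_-)/2$ and
$$
\chi(X_\pm)=S(\bar X)-\tfrac12S(X_+)-\tfrac12S(X_-).
$$
This quantity is homogeneous of degree one and additive under direct sums. For states it is the Holevo information. Let $\Pi_j$ project onto the orthogonal complement of $c_0,\dots,c_{j-1}$, with $\Pi_j=1$ for $j\le0$.

**Lemma 8.** *Let $K\ge1$ and let $\nu_\pm\ge0$ be finitely supported functions on $\{n\ge K\}$. Set*
$$
b_{m,\pm}=\sum_n\nu_\pm(n)\binom nms^{n-m},\qquad
E_{k,\pm}=\sum_n\nu_\pm(n)\binom nks^k\,\Pi_{K-k}|c_{n-k}\rangle\langle c_{n-k}|\Pi_{K-k}.
$$
*Then $Q>0$ provided that*
$$
\sum_{m\ge K}\chi(b_{m,\pm})>\sum_{k\ge0}\chi(E_{k,\pm}). \tag{4.2}
$$

We first apply the lemma and prove it afterwards.

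*Proof of Prop. 2.* Let $s=q$, $K=1$, $\nu_\pm(1)=2\pm1$ and $\nu_\pm(2)=t$. For a unit vector $e$, $X\ge0$ and $w>0$, Eq. (4.1) gives
$$
\chi\bigl((2\pm1)w|e\rangle\langle e|+tX\bigr)=w\,\chi(2\pm1)-t\kappa\langle e,Xe\rangle+o(t),\qquad\kappa=\log(2/\sqrt3)>0.
$$
The terms $m=2$ and $k=2$ in (4.2) vanish. For $m=1$, $k=0$ and $k=1$ the pairs $(w,\langle e,Xe\rangle)$ are, respectively,
$$
(1,\,2q),\qquad\bigl(1-q,\,q(1-q)(1+q)^2\bigr),\qquad(q,\,2q^2).
$$
Here we used $\|\Pi_1c_1\|^2=1-q$ and $\langle\Pi_1c_1,c_2\rangle=\sqrt q\,(1-q^2)$. The left side of (4.2) thus exceeds the right side by
$$
t\kappa\,q(1-q)\bigl((1+q)^2-2\bigr)+o(t).
$$
This is positive for $q>\sqrt2-1$ and small $t$. By continuity (4.2) persists for some $s>q$. ∎

*Proof of Prop. 4(b).* Fix an integer $d\ge\max(2,2/\varepsilon)$, on which constants may depend. It suffices to treat
$$
\eta=\gamma^{2-2/d},\qquad\text{for which we take}\qquad K=\lfloor\gamma^{-1+1/d}\rfloor .
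$$
The weights $\sigma(x)=(-1)^x\binom d{x+1}$, ($0\le x<d$), satisfy
$$
\sum_x\sigma(x)f(x)=f(-1) \tag{4.3}
$$
for polynomials $f$ of degree $<d$. We set $p_\pm=2|\sigma|\pm\sigma$ and $\nu_\pm(K+x)=p_\pm(x)/\binom{K+x}K$. The numbers
$$
f_{r,\pm}=\sum_x\nu_\pm(K+x)\binom{K+x}{K+r},\qquad(0\le r<d),
$$
are bounded, with $1/3\le f_{r,+}/f_{r,-}\le3$ and $f_{0,+}-f_{0,-}=2$. Hence $\chi_0:=\sum_r\chi(f_{r,\pm})\ge c>0$. Since $b_{K+r,\pm}=f_{r,\pm}(1+O(\eta))$, the left side of (4.2) is $\chi_0+O(\eta)$.

For the right side we note that $S(X)\ge S(\operatorname{tr}X)$ implies
$$
\chi(X_\pm)\le\chi(\operatorname{tr}X_\pm)+S(\bar X)-S(\operatorname{tr}\bar X).
$$
Suppose $\bar X$ has bounded rank and trace, and all but $O(\gamma)$ of the trace lies in one direction. Then all eigenvalues but one are $O(\gamma)$, and
$$
\chi(X_\pm)\le\chi(\operatorname{tr}X_\pm)+O(\gamma\log\gamma^{-1}). \tag{4.4}
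$$
Every $\bar E_k$ has rank at most $d$, and for $k=K-j<K$ we have
$$
E_{k,\pm}=s^kK^{\underline j}\sum_x\frac{p_\pm(x)}{(x+j)^{\underline j}}\,\Pi_j|c_{x+j}\rangle\langle c_{x+j}|\Pi_j .
$$
By (2.2) with nodes $0,\dots,j-1$, its trace is at most $C(2\gamma K)^j\binom{d+j}j$. We distinguish three ranges.

- *$k=K+r$, $0\le r<d$.* Eq. (4.4) applies with the direction $c_0$, and $\operatorname{tr}E_{k,\pm}=s^kf_{r,\pm}$. The contribution is at most $s^K\chi_0+O(\gamma\log\gamma^{-1})$.

- *$j\ge d$.* By $\chi(X_\pm)\le\log2\cdot\operatorname{tr}\bar X$, the contribution is $O((\gamma K)^d)=O(\gamma)$.

- *$1\le j<d$.* By (2.2) with nodes $0,\dots,j$,
$$
\Pi_jc_{x+j}=\binom{x+j}j\Pi_jc_j+O(\gamma^{(j+1)/2}).
$$
Since $K^j\gamma^{j+1}\le\gamma$, Eq. (4.4) applies with the direction $\Pi_jc_j$. Without the error term the two traces would be equal, because $\sum_x\sigma(x)\binom{x+j}j=0$ by (4.3). Their square roots therefore differ by $O(\sqrt\gamma)$. For numbers we have $\chi(a_\pm)\le C(\sqrt{a_+}-\sqrt{a_-})^2$. So the contribution is $O(\gamma\log\gamma^{-1})$.

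The left side of (4.2) thus exceeds the right side by at least
$$
(1-s^K)\chi_0-O(\eta+\gamma\log\gamma^{-1}).
$$
This is positive for small $\gamma$, because $1-s^K\sim\gamma^{1-1/d}$ and $\eta\le\gamma$. ∎

*Proof of Lm. 8.* Consider the input states
$$
\rho_\pm=\frac1K\sum_{n<K}|n\rangle\langle n|+t\sum_n\lambda^{-n}\nu_\pm(n)\bigl(|n\rangle\langle n|-|0\rangle\langle0|\bigr).
$$
At $t=0$ the null space of the receiver's state is spanned by the $|m\rangle$ with $m\ge K$. The environment's state is block diagonal in $k$, and its null space in block $k$ is the range of $\Pi_{K-k}$. By (4.1) the two Holevo informations equal $t$ times the two sides of (4.2), up to $o(t)$. So there are ensembles $\{p_u,\rho_u\}$ on $r$ modes with $S(U|B)=o(r)$ and $S(U|E)\ge cr$.

We turn them into quantum codes by the activation argument of [16], which builds on [14]. Here the channel serves as its own activator. Let $\psi_u$ purify $\rho_u$ on a finite-dimensional system $A'$ containing a copy of $u$, and take the state $\sum_u\sqrt{p_u}\,|u\rangle_R\otimes\psi_u$.

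We send $A'$ as a single photon in $\dim A'$ further modes, using a basis that determines $u$. With probability $\lambda q$ the system $A'$ arrives intact, with probability $\lambda(1-q)$ it is completely dephased, and otherwise it is lost. The coherent informations of the three cases are $S(U|E)$, $0$ and $-S(U|B)$. Not knowing the case costs at most $\log3$. The coherent information is thus at least
$$
\lambda q\,S(U|E)-(1-\lambda)S(U|B)-\log3,
$$
which is positive for large $r$. ∎

*Proof of Prop. 5.* The lower bound was shown after (3.4). For the upper bound fix an integer $D\ge1$, on which constants may depend, and set
$$
\eta=\gamma^D,\qquad d=2D+6,\qquad L=\lceil\log\gamma^{-1}\rceil .
$$
We assume that $\mathcal N$ is antidegradable and derive a contradiction for small $\gamma$.

The environment can then reproduce the law of the receiver's photon count $l$. So for each $k$ there is a POVM $(\Lambda_{l|k})_l$ on the meter, such that the functions $\mu_{l|k}(x)=\langle c_x,\Lambda_{l|k}c_x\rangle$ satisfy
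$$
\sum_{k\le n}\binom nks^k\mu_{l|k}(n-k)=\binom nls^{n-l}.
$$
The equations with $n<l$ imply
$$
\Lambda_{l|l-j}\,c_m=0,\qquad(m=0,\dots,j-1). \tag{4.5}
$$
Let $R_l=1-\mu_{l|l}$. The equation with $n=l+x$, divided by $\binom nls^l$, reads
$$
R_l(x)+(s^{x-l}-1)-\sum_{j=1}^l\frac{s^{-j}\,l^{\underline j}\,\mu_{l|l-j}(x+j)}{(x+1)\cdots(x+j)}
=\sum_{r=1}^x\frac{s^r\,x^{\underline r}\,\mu_{l|l+r}(x-r)}{(l+1)\cdots(l+r)} . \tag{4.6}
$$
We use it for $L\le l\le2L$ and $x\in\{0,\dots,2d\}$. For any $l$ let $a_l\le1$ be the maximum of $R_l$ over these $x$. Since $\mu_{l|l+r}\le R_{l+r}$, the right side is at most $CL^{-1}\max_{1\le r\le2d}a_{l+r}$.

Next we approximate the left side by a polynomial. Let $\tilde c_x$ interpolate $c_x$ at $0,\dots,d-1$. Let $\tilde\mu_{l|k}(x)$ and $\tilde R_l(x)$ be the quadratic forms of $\Lambda_{l|k}$ and $1-\Lambda_{l|l}$ evaluated on $\tilde c_x$. They are polynomials of degree $<2d$, non-negative on $\mathbb R$. On bounded sets they differ from $\mu_{l|k}$ and $R_l$ by $O(\gamma^{d/2})$.

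For $j\ge d$ we have $\mu_{l|l-j}(x+j)=O(\gamma^d)$, by (4.5) and by (2.2) with nodes $j-d,\dots,j-1$. The coefficients in the sum over $j$ add up to at most $s^{-l}2^l=O(\gamma^{-2})$. Up to an error $O(\gamma^{d/2-2}+L^2\eta^2)=o(\eta)$, the left side of (4.6) therefore equals
$$
\tilde R_l(x)+\eta(l-x)-\sum_{j=1}^{d-1}\frac{s^{-j}\,l^{\underline j}\,\tilde\mu_{l|l-j}(x+j)}{(x+1)\cdots(x+j)} . \tag{4.7}
$$

By (4.5) the numerators vanish at $x=-j,\dots,-1$. So (4.7) is a polynomial of degree $<2d$, and its values at $0,\dots,2d$ control it on the interval $(-2,-1)$. On that interval all denominators are negative, and (4.7) is at least $\tilde R_l(x)+\eta$. The values of $\tilde R_l$ there control in turn those at $0,\dots,2d$. After absorbing the error $o(\eta)$ we obtain
$$
a_l+\frac\eta2\le\frac CL\max_{1\le r\le2d}a_{l+r},\qquad(L\le l\le2L).
$$
Iteration from $l=L$ gives $\eta/2\le(C/L)^{\lfloor L/2d\rfloor}$. For large $L$ this contradicts $\eta\ge e^{-DL}$. ∎

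## 5 Proof of the regime of vanishing capacity

Let $\mathcal M$ be a completely positive map between finite-dimensional systems $A$ and $B$, with Choi matrix $J=\sum|n\rangle\langle n'|\otimes\mathcal M(|n\rangle\langle n'|)$. For $T$ on $A\otimes B$, let $T_1$ and $T_2$ denote its action on $A\otimes B\otimes B$ involving the first and the second copy of $B$.

We call $\mathcal M$ *weakly extendible* if there is a self-adjoint $\omega$ on $A\otimes B\otimes B$, with both marginals equal to $J$, such that
$$
|\operatorname{tr}\omega\,T_1^*T_2'|^2\le\operatorname{tr}(JT^*T)\operatorname{tr}(JT'^*T') \tag{5.1}
$$
for all $T,T'$. This relaxes the condition $\omega\ge0$ in the manner of [11], and it is a symmetric form of the observable shadowing of [16].

Extendible maps are weakly extendible by the Cauchy–Schwarz inequality. The property is preserved by input filters $\rho\mapsto O\rho O^*$, since these can be absorbed into $T$ and $T'$. It is also preserved by tensor products, since (5.1) says that a sesquilinear form has norm at most one.

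The proof of Prop. 4(a) rests on three lemmas. In the last two, $g=\gamma/2$ is small.

**Lemma 9.** *Let $\mathcal N$ be a countable sum of weakly extendible maps, each involving finitely many Fock states. Then (2.3) holds.*

**Lemma 10** (Few photons). *For each $C_1\ge1$ there is $c>0$ such that, for $\eta\le cg^2$ and $N\le C_1/g$, the restriction of $\mathcal L[G_g]$ to $n\le N$ is weakly extendible.*

We set $\delta=e^{-5/g}$ and $W=\lceil4/g\rceil$.

**Lemma 11** (Many photons). *There is $C_0$ such that, for $\eta\le g$ and integers $a\ge C_0/g$, the restriction of $\mathcal L[G_g+\delta I]$ to $a\le n\le a+W$ is extendible.*

*Proof of Prop. 4(a).* By Poisson summation the Fourier symbol of $G_g$ is at least $\sqrt{2\pi/g}\,e^{-\pi^2/2g}\ge3\delta$. Let $G^{\rm far}$ consist of the entries of $G_g$ with $|n-n'|>W$. Its row sums are at most $\delta$.

The symbol of $G_g-G^{\rm far}-2\delta I$ is thus a non-negative trigonometric polynomial of degree $W$. By the Fejér–Riesz theorem,
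$$
G_g=\sum_{a\in\mathbb Z}h_ah_a^*+(G^{\rm far}+\delta I)+\delta I,
$$
where $h_a$ is supported in $[a,a+W]$ and $\sum_a|h_a(n)|^2\le1$. We insert this for one factor of $G_\gamma=G_g\circ G_g$ and restrict to $n\ge0$. Then $G_\gamma$ becomes a sum of kernels of three kinds:

1. the kernels $(G_g+\delta I)\circ h_ah_a^*$;
2. positive multiples of the restriction of $G_g$ to a pair $\{n,n+l\}$ with $l>W$;
3. kernels supported on a single $n$.

The last two kinds give extendible maps by (3.4), since $e^{-gl^2/2}\le e^{-2l}\le s^{l/2}$. The first kind gives $\mathcal L[G_g+\delta I]$ preceded by a filter. For $a\ge C_0/g$ it is covered by Lm. 11. For smaller $a$ we apply Lm. 10 to $G_g$, with $C_1=C_0+5$, and count $\delta I$ among the third kind.

Now Lm. 9 gives (2.3). Private codes of positive rate would provide pairs of states with $p_B\to0$ and $p_E\to1/2$. Hence $P=Q=0$. ∎

*Proof of Lm. 9.* Consider first one weakly extendible map $\mathcal M$. Let $\Xi\in A\otimes B\otimes E$ be a minimal purification of $J$, so that every vector of that space has the form $T\Xi$.

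For self-adjoint $X$ on $B$, the operator $J_X=\operatorname{tr}_2(\omega X_2)$ is self-adjoint. By (5.1), $\operatorname{tr}J_XT^*=0$ whenever $T$ vanishes on the range of $J$. So $J_X$ is supported on that range, and $J_X=\operatorname{tr}_E(|\Xi\rangle\langle\Xi|Y)$ for a unique self-adjoint $Y$ on $E$. The map $X\mapsto Y$ is linear and sends $1$ to $1$. For $O$ on $A$,
$$
|\langle T\Xi,OY\Xi\rangle|=|\operatorname{tr}\omega\,T_1^*(O\otimes X)_2|\le\|T\Xi\|\,\|OX\Xi\| .
$$
Thus $\|OY\Xi\|\le\|OX\Xi\|$. We take $O^*O$ to be the transpose of $\rho\ge0$ and replace $X$ by $X\mp1$. With $\mathcal M^c$ the complementary map, this gives
$$
\operatorname{tr}\mathcal M^c(\rho)(Y\mp1)^2\le\operatorname{tr}\mathcal M(\rho)(X\mp1)^2 . \tag{5.2}
$$
If $X$ acts on a larger space, we use its compression to $B$, and (5.2) remains true.

Any tensor power of $\mathcal N$ is again a countable sum of weakly extendible maps. It has a dilation whose environment is the direct sum of theirs, and $p_E$ does not depend on the choice of dilation.

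Let $X$ be the receiver's optimal $\pm1$-valued test between the inputs $\rho_\pm$. We sum (5.2) over the terms and average over the sign, with $\rho=\rho_\pm$. The right side becomes $4p_B$. The environment measures which term occurred, then the corresponding $Y$, and guesses its sign. A wrong guess implies $(Y\mp1)^2\ge1$. So the left side is at least $p_E$. ∎

*Proof of Lm. 10.* Let $A$ and $B$ be spanned by $|0\rangle,\dots,|N\rangle$. We write $G=G_g$ and take the vectors $c_x$ with $g$ in place of $\gamma$. Constants may depend on $C_1$. After an invertible diagonal filter, the non-zero elements of $J$ are
$$
\langle m+k,m|J|m'+k,m'\rangle=\frac{s^k}{k!}\,\frac{G(m,m')}{\sqrt{m!\,m'!}} .
$$

*Step 1: the operator $\omega$.* We consider operators whose element between $|n,m_1,m_2\rangle$ and $|n',m_1',m_2'\rangle$ vanishes unless $n-m_1-m_2=n'-m_1'-m_2'=:\ell$, and then equals
$$
\kappa_\ell\,\frac{G(m_1,m_1')\,G(m_2,m_2')}{\sqrt{m_1!\,m_2!\,m_1'!\,m_2'!}} .
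$$
The first marginal has the form of $J$, with $s^k/k!$ replaced by $\sum_\ell\kappa_\ell/(k-\ell)!$, where $\kappa_\ell$ is evaluated at $m_2=m_2'=k-\ell$.

Let $\omega_*$ be given by $\kappa_\ell=(-\eta)^\ell/\ell!$ for $\ell\ge0$, and $\kappa_\ell=0$ otherwise. Its marginal is $J$ by the binomial theorem.

Next set $u_i=m_im_i'$ and $v_i=1+(m_i+m_i')/2$. Let $\omega_t$ be given by
$$
(\kappa_{-1},\kappa_0,\kappa_1)=e^{-t(n+n')}\,\bigl(u_1u_2,\ -u_1v_2-v_1u_2,\ v_1v_2\bigr),
$$
with all other $\kappa_\ell$ zero. Its marginal vanishes, because
$$
\frac{u_1(k+1)^2}{(k+1)!}-\frac{u_1(k+1)+v_1k^2}{k!}+\frac{v_1k}{(k-1)!}=0,
$$
where $1/(-1)!=0$. The boundary cases $k=-1$ and $m_2=N+1$ do not contribute, since $u_1u_2=0$ there.

Both operators are self-adjoint and symmetric in the two copies of $B$. We set
$$
\omega=\omega_*+\theta g\int_0^{\sqrt g}\omega_t\,t\,dt
$$
with a small constant $\theta>0$.

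*Step 2: reduction.* By rescaling $T$ and $T'$, it suffices for (5.1) to show
$$
\operatorname{tr}JT^*T+\operatorname{tr}JT'^*T'-2\operatorname{Re}\operatorname{tr}\omega\,T_1^*T_2'\ge0 . \tag{5.3}
$$
For $0\le r\le N$ and $0\le x\le M\le2N$ let
$$
\xi_x(m)=\sqrt{x!/m!}\;\langle r,x|T|m+M-x,m\rangle,\qquad\xi_x=\sum_m\xi_x(m)c_m,
$$
where matrix elements out of range are zero. Define $\xi'_x$ from $T'$ in the same way, and set $\pi_x=1/(x!(M-x)!)$.

We evaluate $\operatorname{tr}TJT^*$ in the basis $|r,x\rangle$ and $\operatorname{tr}T_2'\omega T_1^*$ in the basis $|r,x,y\rangle$. They become sums over $r$ and $M$ of, respectively,
$$
\sum_x\pi_xs^{M-x}\|\xi_x\|^2,\qquad
\sum_{x+y+\ell=M}\frac1{x!\,y!}\sum_{m,m'}\overline{\xi_x(m)}\,\xi_y'(m')\,G(m,x)\,G(m',y)\,\kappa_\ell . \tag{5.4}
$$
Here $\kappa_\ell$ is evaluated at $\{m_1,m_1'\}=\{m,x\}$, $\{m_2,m_2'\}=\{m',y\}$ and $n+n'=2M+(m-x)+(m'-y)$.

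We prove (5.3) for each $r$ and $M$ separately. Write $\xi_x=\alpha_xc_x+\xi_x^\perp$ with $\xi_x^\perp\perp c_x$, and likewise for $\xi'_x$. Set
$$
d_x=\alpha_x-\alpha'_{M-x},\qquad z_x=\alpha_{x+1}-\alpha_x,\qquad\nu_x=\frac1{x!\,(M-1-x)!},
$$
$$
p^2=\sum_{x\le M}\pi_x\bigl(\|\xi_x^\perp\|^2+\|\xi_x'^\perp\|^2+|d_x|^2\bigr),\qquad\zeta^2=\sum_{x<M}\nu_x|z_x|^2 .
$$

*Step 3: the contribution of $\omega_*$.* With $\omega_*$ in place of $\omega$, the $(r,M)$ term of (5.3) is
$$
\sum_x\pi_xs^{M-x}\bigl(\|\xi_x^\perp\|^2+\|\xi_x'^\perp\|^2\bigr)+\sum_{\ell\ge0}\frac{(-\eta)^\ell}{\ell!}\sum_{x+y=M-\ell}\frac{|\alpha_x-\alpha_y'|^2}{x!\,y!} . \tag{5.5}
$$
The term $\ell=0$ is $\sum\pi_x|d_x|^2$. For $\ell\ge1$ we have
$$
\alpha_x-\alpha_y'=d_{x+\ell}-\sum_{i=x}^{x+\ell-1}z_i .
$$
Moreover $1/(x!y!)$ is at most $M^\ell\pi_{x+\ell}$, and at most $M^{\ell-1}\nu_i$ for each such $i$. By the Cauchy–Schwarz inequality the terms $\ell\ge1$ are bounded by
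$$
\sum_{\ell\ge1}\frac{\eta^\ell}{\ell!}(\ell+1)\bigl(M^\ell p^2+\ell M^{\ell-1}\zeta^2\bigr).
$$
Since $\eta M$ is small, (5.5) is at least $p^2/2-C\eta\zeta^2$. This settles $M=0$, where $\zeta=0$ and $\omega_t$ does not contribute. Let now $M\ge1$.

*Step 4: the contribution of $\omega_t$.* Set
$$
\langle f\rangle_x=\sum_m\xi_x(m)G(m,x)e^{-t(m-x)}f(m),\qquad Z_x=\langle m\rangle_{x+1}-\bigl\langle1+\tfrac{m+x}2\bigr\rangle_x ,
$$
and define $Z_y'$ from $\xi'$. The three values of $\ell$ in (5.4) combine to
$$
\mathcal C_t=e^{-2tM}\sum_{x+y=M-1}\nu_x\,\overline{Z_x}\,Z_y' .
$$

To estimate $Z_x$ we note that $G(m,x)e^{-t(m-x)}=\langle\phi_t,c_m\rangle$ with $\phi_t=e^{t^2/2g}c_{x-t/g}$, and that $\langle\phi_t,\phi_{t'}\rangle=e^{tt'/g}$. Hence $\phi_t-c_x$ and $\partial_t\phi_t$ are orthogonal to $c_x$. For $t\le\sqrt g$ their norms are $O(tg^{-1/2})$ and $O(g^{-1/2})$. Thus
$$
\langle1\rangle_x=\alpha_x+O\bigl(tg^{-1/2}\|\xi_x^\perp\|\bigr),\qquad\langle m-x\rangle_x=O\bigl(g^{-1/2}\|\xi_x^\perp\|\bigr).
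$$
For $x+y=M-1$ it follows that
$$
Z_x=(x+1)z_x+e_x,\qquad Z_y'=-(y+1)(z_x+d_x-d_{x+1})+e_y',
$$
where
$$
|e_x|\le Cg^{-1/2}(1+tM)\bigl(\|\xi_x^\perp\|+\|\xi_{x+1}^\perp\|\bigr),
$$
and likewise for $e'_y$. We now use $2\operatorname{Re}\overline{(z+a)}(z+b)\ge|z|^2-3|a|^2-3|b|^2$, together with
$$
M\le(x+1)(y+1)\le M^2,\qquad\nu_x\le M\min(\pi_x,\pi_{x+1}),\qquad M\le2C_1/g .
$$
The result is
$$
-2\operatorname{Re}\mathcal C_t\ge e^{-2tM}\bigl(M\zeta^2-Cg^{-1}M^2(1+tM)^2p^2\bigr).
$$

We integrate against $\theta g\,t\,dt$ and add (5.5). The $(r,M)$ term of (5.3) is then at least
$$
\bigl(\tfrac12-C\theta\bigr)p^2+\bigl(c'\theta g\min(gM,M^{-1})-C\eta\bigr)\zeta^2
$$
with $c'>0$. The minimum is at least $g/2C_1$. Both coefficients are therefore non-negative if we choose first $\theta$ and then $\eta/g^2$ small enough. ∎

*Proof of Lm. 11.* Constants $c,C$ are absolute, and we take $C_0\ge32$. Only photon numbers up to $2a$ occur.

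Reading a quadrature of the meter gives $m$ plus Gaussian noise of variance $v=1/4g\le a/128$, as in the non-demolition case of [4]. If $\varphi$ is the density of that noise, then
$$
G_g(m,m')=\int\bigl(\varphi(y-m)\varphi(y-m')\bigr)^{1/2}dy .
$$
In the Appendix we construct real functions $f_j$ with
$$
\int f_j(y)\varphi(y-m)\,dy=\beta_j(m),\qquad\sum_jf_j=1,\qquad|f_j(y)|\le2e^{4\eta|y|-j}, \tag{5.6}
$$
$$
f_j(y)\ge0\quad\text{for}\quad y\ge\max(2j,8v). \tag{5.7}
$$
We set $H_j^0=0$ for $j>a/32$, and otherwise
$$
H_j^0(m,m')=\int_{a/4}^{3a}f_j(y)\bigl(\varphi(y-m)\varphi(y-m')\bigr)^{1/2}dy .
$$
These are kernels by (5.7). On the range of integration, $\sum_{j\le a/32}f_j=1+O(e^{-ca})$ by (5.6). Therefore, as matrices on $\{0,\dots,2a\}$,
$$
\sum_jH_j^0\le G_g+O(e^{-ca})I,\qquad\sum_jH_j^0(m,m)\ge1-O(e^{-ca})\quad\text{for } m\ge a/3 . \tag{5.8}
$$
We also claim that, for all $m\le2a$,
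$$
\sum_j\bigl(H_j^0(m,m)-\beta_j(m)\bigr)_+=O(e^{-ca}). \tag{5.9}
$$
For $m\le a/8$ this is a Gaussian tail bound on $\sum_jH_j^0(m,m)$. For $m\ge a/8$, Eqs. (5.6, 5.7) bound the sum by $\sum_j\int_{y<a/16}|f_j(y)|\varphi(y-m)\,dy$. In that range $m-y\ge\max(|y|,a/16)$. So the sum is at most $4\int_{a/16}^\infty e^{4\eta t}\varphi(t)\,dt$, which proves (5.9).

Let $H_j=D_jH_j^0D_j$, where the diagonal matrix $0\le D_j\le1$ lowers $H_j^0(m,m)$ to $\beta_j(m)$ wherever it is larger. Represent $\sum_jH^0_j$ as the Gram matrix of vectors that are direct sums over $j$. Since $(1-D_j)^2\le1-D_j^2$, the rescaling moves each vector by at most the square root of (5.9). Hence (5.8) holds for the $H_j$ too, with a smaller $c$. In particular $\sum_jH_j\le G_g+\tau I$ with $\tau=O(e^{-ca})$.

It follows that $\mathcal L[G_g+\tau I]$ is the sum of the extendible map (3.1) and of the completely positive remainder
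$$
\mathcal R(\rho)=\sum_k\Bigl(G_g+\tau I-\sum_jw_j(k)H_j\Bigr)\circ(L_k\rho L_k^*) .
$$
By $1-w_j(x)w_j(k)\le2-w_j(x)-w_j(k)$ and the symmetry of (3.3),
$$
\operatorname{tr}\mathcal R(|n\rangle\langle n|)\le\tau+2\,\mathbb E\Bigl[1-\sum_jH_j(m,m)\Bigr]=O(e^{-ca}),\qquad(a\le n\le a+W). \tag{5.10}
$$
Here $m$ is binomial with parameters $(n,\lambda)$, so that $m<a/3$ has probability $O(e^{-ca})$.

It remains to absorb $\mathcal R$ into $(\delta-\tau)\mathcal L[I]$. Let $m_0$ be a most likely output of $\mathcal L[I]$ for the input $|a\rangle$. For any $n$ in the window it has probability at least $3^{-W}/(a+1)$.

The map $\mathcal R$ has Kraus operators of the form $F|n\rangle=\psi_n|n-k\rangle$. To each we associate
$$
|n\rangle\mapsto\psi_n\bigl(|n-k,m_0\rangle+|m_0,n-k\rangle\bigr),
$$
keeping just one term if $n-k=m_0$. Both marginals of the associated map are
$$
\rho\mapsto F\rho F^*+\sum_{n\ne m_0+k}|\psi_n|^2\rho_{nn}\,|m_0\rangle\langle m_0| .
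$$
The extra terms, summed over all $F$, can be taken out of $(\delta-\tau)\mathcal L[I]$ provided (5.10) is at most $(\delta-\tau)3^{-W}/(a+1)$. Since $\delta3^{-W}\ge e^{-10/g}$, this holds for $a\ge C_0/g$ with $C_0$ large. What is left of $\mathcal L[I]$ measures and prepares Fock states, and so is extendible. ∎

## A Appendix

We construct the functions $f_j$ and prove (5.6, 5.7). The function $\beta_j(z)=\binom zj\eta^js^{z-j}$ is entire and of exponential type. Let $\zeta$ have density $\varphi$, and set
$$
f_j(y)=\mathbb E\,\beta_j(y+i\zeta),
$$
which is real. The first equation in (5.6) is the mean value property of $\beta_j$ under a rotation invariant Gaussian.

For $|w|\le e$ we have $\sum_j\beta_j(z)w^j=e^{z\ell}$, where $\ell=\log(s+\eta w)$ satisfies $|\ell|\le4\eta$. Hence
$$
\sum_jf_j(y)w^j=e^{y\ell-v\ell^2/2}.
$$
Setting $w=1$ gives $\sum_jf_j=1$. Cauchy's estimate on $|w|=e$ gives the bound in (5.6), because $8v\eta^2\le2g\le\log2$.

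For (5.7) we absorb the factor $s^{i\zeta}$ by shifting the contour. Then $f_j(y)$ is a positive multiple of $p(\{0,\dots,j-1\})$, where
$$
p(V)=\mathbb E\prod_{l\in V}(u_l+i\zeta),\qquad u_l=y-l+v\log s^{-1}\ge y/2 .
$$
Gaussian integration by parts gives, for $l\in V$, the recursion of matching polynomials [5],
$$
p(V)=u_l\,p(V\setminus\{l\})-v\sum_{l'\in V\setminus\{l\}}p(V\setminus\{l,l'\}).
$$
Induction on $|V|$ yields $p(V)\ge(y/4)\,p(V\setminus\{l\})>0$, because $y/2-4vj/y\ge y/2-2v\ge y/4$. This proves (5.7).

## References

Standard facts on channels, dilations and entropies may be found in [7].

[1] R. G. Ahmed, S. Bhalerao, S. Lee, F. Leditzky, D. Leung, L. Schaeffer, G. Smith, *Quantum capacity of qubit channels in Gaussian-land*, arXiv:2612.35474.

[2] A. Arqand, L. Memarzadeh, S. Mancini, *Quantum capacity of a bosonic dephasing channel*, Phys. Rev. A 102, 042413 (2020).

[3] I. Devetak, *The private classical capacity and quantum capacity of a quantum channel*, IEEE Trans. Inf. Theory 51, 44 (2005).

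[4] M. Fraas, G. M. Graf, L. Hänggli, *Indirect measurements of a harmonic oscillator*, arXiv preprint (2018).

[5] O. J. Heilmann, E. H. Lieb, *Theory of monomer-dimer systems*, Commun. Math. Phys. 25, 190 (1972).

[6] C. Hirche, *Quantum estimation, channel orders, and private capacity*, arXiv:2610.03706.

[7] S. Khatri, L. Lami, M. M. Wilde, *Principles of Quantum Communication Theory: A Modern Approach*, arXiv:2011.04672.

[8] L. Lami, M. M. Wilde, *Exact solution for the quantum and private capacities of bosonic dephasing channels*, Nature Photonics 17, 525 (2023).

[9] P. Leviant, Q. Xu, L. Jiang, S. Rosenblum, *Quantum capacity and codes for the bosonic loss-dephasing channel*, Quantum 6, 821 (2022).

[10] F. A. Mele, F. Salek, V. Giovannetti, L. Lami, *Quantum communication on the bosonic loss-dephasing channel*, arXiv:2401.15634.

[11] M. Navascués, S. Pironio, A. Acín, *A convergent hierarchy of semidefinite programs characterizing the set of quantum correlations*, New J. Phys. 10, 073013 (2008).

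[12] V. Siddhu, *Entropic singularities give rise to quantum transmission*, arXiv:2003.10367.

[13] V. Siddhu, D. Abdelhadi, T. Jochym-O'Connor, J. Smolin, *Entanglement sharing across a damping-dephasing channel*, arXiv:2405.06231.

[14] G. Smith, J. Yard, *Quantum communication with zero-capacity channels*, Science 321, 1812 (2008).

[15] M. M. Wolf, D. Pérez-García, G. Giedke, *Quantum capacities of bosonic channels*, Phys. Rev. Lett. 98, 130501 (2007).

[16] C. Zhu, X. Wang, *Quantum incapacity from observable shadows*, arXiv:2607.24693.
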